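\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lim}{Lim^1}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\spans}{span}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\yields}{\rightsquigarrow}
\newcommand{\minF}{\min\nolimits_F}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}

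\begin{document}

\title[A converse to Arveson's theorem]{Diagonals of finite spectrum normal operators \\ and a converse to Arveson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Diagonals of normal operators, index obstruction, carpenter theorem, T-transforms}
\subjclass{Primary 47B15; Secondary 47A12, 15B51.}

\begin{abstract}
  Arveson found an index obstruction for diagonals of normal operators whose spectrum is the vertex set of a convex polygon $\Pi$, and Loreaux extended it to all normal operators with finite spectrum.
  Already for triangles, it is not the only obstruction.

  We prove converses to these results.
  For a normal operator with $m$ eigenvalues, Kadison's integer conditions on the spectral weights become sufficient once the weights of the extreme eigenvalues have overlap at least $5m$.
  In Arveson's setting, we extend the index to all sequences with $\sum \dist(d_n,\partial\Pi) < \infty$.
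  Together with a multiplicity condition, it characterizes the diagonals for which this sum exceeds a fixed constant if and only if the vertices lie in a translate of a lattice.
  For triangles, a sequence satisfies the two conditions exactly when appending the centroid three times turns it into a diagonal.
\end{abstract}

\maketitle

\section{Introduction}

We call $(d_n)$ a \emph{diagonal} of a bounded operator $T$ if $d_n = \ip{Te_n}{e_n}$ for some orthonormal basis $(e_n)$.
Hilbert spaces are complex and separable, and they may be finite dimensional.
The model for results about operators with finite spectrum is the following theorem of Kadison \cite[Theorem~15]{Kad}, which we have rephrased slightly.

\begin{theorem}[Kadison]
  \label{thm:kadison}
  A sequence $(a_n)$ in $[0,1]$ is a diagonal of some projection if and only if
  \begin{equation}
    \label{eq:kadison}
    \sum_n (a_n - \epsilon_n) \in \Z \quad\text{whenever $\epsilon_n \in \{0,1\}$ and } \sum_n |a_n - \epsilon_n| < \infty.
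  \end{equation}
\end{theorem}

Arveson \cite{Arv} carried the necessity of \eqref{eq:kadison} over to the plane.
Let $X = \{\lambda_1,\ldots,\lambda_m\}$ be the vertex set of a convex polygon $\Pi$, and let $\mathcal{N}(X)$ consist of the normal operators whose spectrum and essential spectrum both equal $X$.

\begin{definition}
  \label{def:arveson}
  Let $K_X$ be the additive group generated by the differences $\lambda_i - \lambda_j$.
  We write $d \in \Lim(X)$ if $\sum_n |d_n - x_n| < \infty$ for some $x_n \in X$.
  The class $s(d)$ of $\sum_n (d_n - x_n)$ in $\C/K_X$ is then independent of $(x_n)$, and is called the \emph{renormalized sum} of $d$.
\end{definition}

\begin{theorem}[Arveson]
  \label{thm:arveson}
  If $d \in \Lim(X)$ is a diagonal of $N \in \mathcal{N}(X)$, then $s(d) = 0$.
\end{theorem}

Loreaux \cite[Theorems~4.2 and~4.3]{Lor} generalized this to every normal operator $N$ with finite spectrum, taking for $X$ the vertices of the convex hull of the essential spectrum.
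He showed that a diagonal in $\Lim(X)$ satisfies
\begin{equation}
  \label{eq:loreaux}
  \sum_n (d_n - x_n) = \sum_{\lambda \in \sigma(N)} [P_\lambda : Q_\lambda]\, \lambda,
\end{equation}
where $P_\lambda$ and $Q_\lambda$ are the spectral projections of $N$ and of the diagonal operator with entries $x_n$, and the integers $[P_\lambda:Q_\lambda]$ are their essential codimensions.

These are necessary conditions only.
Arveson observed that the converse of Theorem~\ref{thm:arveson} fails for a triangle, the sequence consisting of the three midpoints of the edges followed by vertices being a counterexample, and he left the nature of the remaining obstructions open \cite[Section~7]{Arv}.
When the spectrum is collinear, Bownik and Jasper \cite{BJ} described all the diagonals.
Otherwise there are the approximate descriptions of Kennedy--Skoufranis \cite{KS} and Massey--Ravichandran \cite{MR}, which do not detect the index, and there is the theorem of M\"uller and Tomilov \cite[Theorem~1.1]{MT}.
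For $N \in \mathcal{N}(X)$, the latter says that a sequence in the interior of $\Pi$ is a diagonal whenever
\begin{equation}
  \label{eq:blaschke}
  \sum_n \dist(d_n, \partial\Pi)
\end{equation}
is infinite.
We know of no general sufficient condition when \eqref{eq:blaschke} is finite, as it is for every sequence in $\Lim(X)$.
See \cite{LW} for a survey.

Our purpose is to show that, beyond a finite threshold, integrality is sufficient.
If $N = \sum_{j=1}^m \lambda_j P_j$ is any normal operator with finite spectrum, its diagonals have the form $d_n = \sum_j p_j(n) \lambda_j$, where $\sum_n p_j(n)$ is the rank of $P_j$ and every partial sum $\sum_{j \in S} p_j$ satisfies \eqref{eq:kadison}.
We prove that every sequence of this form is a diagonal provided $\sum_n \min_j p_j(n) \ge 5m$, the minimum being taken over the extreme eigenvalues (Theorem~\ref{thm:main}).
The proof reduces to finitely many entries by infinite products of rotations (Proposition~\ref{prop:reduction}), and then to a bounded number of entries by a planarity argument (Lemma~\ref{lem:planar}).
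Returning to $\mathcal{N}(X)$, we define $s(d)$ whenever \eqref{eq:blaschke} is finite and extend Theorem~\ref{thm:arveson} to all such sequences.
We then show that $s(d) = 0$, with an evident multiplicity condition, characterizes the diagonals for which \eqref{eq:blaschke} is finite and larger than a constant $C(X)$, and that such a constant exists precisely when $K_X$ is discrete (Theorem~\ref{thm:converse}).
For a triangle $K_X$ is always discrete, and the same two conditions hold if and only if $d$ becomes a diagonal when three copies of the centroid are appended (Corollary~\ref{cor:triangle}).
The number three is optimal.
We do not characterize the diagonals below the threshold; Remark~\ref{rem:open} records what is left.

\section{Spectral weights}
\label{sec:weights}

A \emph{list} is a family indexed by a finite or countable set, and its order is immaterial.
We write $a \oplus b$ for the disjoint union of two lists and $a^{(k)}$ for $k$ copies of a point or list $a$.

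Fix $\lambda_1,\ldots,\lambda_m \in \C$.
Let $\Delta \subseteq \R^m$ be the simplex of probability vectors, with vertices $\delta_1,\ldots,\delta_m$, and let $\Lambda : \R^m \to \C$ be the linear map with $\Lambda\delta_j = \lambda_j$.
We use the maximum norm on $\R^m$.
For a list $p = (p(n))$ in $\Delta$ and $S \subseteq \{1,\ldots,m\}$, put
\[
  \Lambda p := (\Lambda p(n)), \qquad p_S(n) := \sum_{j \in S} p_j(n), \qquad \Sigma p := \sum_n p(n) \in [0,\infty]^m.
\]

\begin{definition}
  A list $p$ in $\Delta$ is \emph{integral} if $p_S$ satisfies \eqref{eq:kadison} for every $S$.
  If $N$ is a normal operator whose spectrum consists of the distinct points $\lambda_1,\ldots,\lambda_m$, with multiplicities $r_1,\ldots,r_m \le \infty$, then a \emph{system of weights} for $N$ is an integral list $p$ with $\Sigma p = (r_1,\ldots,r_m)$.
\end{definition}

Three consequences of the definition will be used without comment.
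A finite list is integral exactly when $\Sigma p \in \Z^m$.
Adjoining or deleting a finite integral list preserves integrality.
So does replacing $p$ by a list $p'$ in $\Delta$ such that $\sum_n (p'(n) - p(n))$ converges absolutely to an element of $\Z^m$.

\begin{proposition}
  \label{prop:necessity}
  Every diagonal of a normal operator $N$ with finite spectrum equals $\Lambda p$ for some system of weights $p$ for $N$.
\end{proposition}

\begin{proof}
  Write $N = \sum_j \lambda_j P_j$ and take $p_j(n) := \ip{P_j e_n}{e_n}$.
  Then $\sum_n p_j(n) = \trace P_j$, and Theorem~\ref{thm:kadison} applies to each projection $P_S := \sum_{j \in S} P_j$.
\end{proof}

By a theorem of Kaftal and Loreaux \cite{KL}, the integer which \eqref{eq:kadison} attaches to $p_S$ is the essential codimension $[P_S:Q]$, where $Q$ is the diagonal projection with entries $\epsilon_n$.
Thus the integers in \eqref{eq:loreaux} are among those required by integrality.

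\section{Passing from one diagonal to another}
\label{sec:passing}

\begin{definition}
  For complex lists $a,b$ we write $a \yields b$ if every bounded operator which has $a$ as a diagonal also has $b$ as a diagonal.
  For lists in $\Delta$, $p \yields q$ means $\Lambda p \yields \Lambda q$.
\end{definition}

This relation is transitive.
Moreover, if $a_i \yields b_i$ for countably many $i$, then $\bigoplus_i a_i \yields \bigoplus_i b_i$, as one sees by compressing the operator to the span of the basis vectors belonging to each $a_i$.
A normal operator with finite spectrum has its eigenvalue list as a diagonal, so our task is to get from that list to $\Lambda p$.
Until Subsection~\ref{sub:sufficient}, the $\lambda_j$ need not be distinct.

\subsection{Rotations}

The first two lemmas are essentially classical.
The operation in Lemma~\ref{lem:rotation} is called a T-transform or pinching, and it has long been used to study numerical ranges, for instance in \cite{CT,PT}.
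For Lemma~\ref{lem:finite}\ref{item:constant} see \cite{Fil}.
We include proofs, in part because we need to control the angle of rotation.

\begin{lemma}
  \label{lem:rotation}
  Let $e,f$ be orthonormal, $y = \ip{Te}{e}$, $c = \ip{Tf}{f}$ and $t \in [0,1]$.
  There are $s \in [0,1]$ and a unimodular $\omega$ such that the orthonormal vectors
  \[
    e' = \sqrt{1-s}\, e + \omega \sqrt{s}\, f, \qquad f' = \sqrt{1-s}\, f - \bar\omega \sqrt{s}\, e
  \]
  satisfy $\ip{Te'}{e'} = (1-t)y + tc$ and $\ip{Tf'}{f'} = (1-t)c + ty$.
  We may require $s \le t$, or instead we may require $s \ge t$.
\end{lemma}

\begin{proof}
  The second equality follows from the first by invariance of the trace.
  If $y = c$, take $s = 0$ or $s = 1$.
  Otherwise, replacing $T$ by $(T-y)/(c-y)$, assume $y = 0$ and $c = 1$.
  Then
  \[
    \ip{Te'}{e'} = s + \gamma\sqrt{s(1-s)}, \quad\text{where}\quad \gamma = \omega\ip{Tf}{e} + \bar\omega\ip{Te}{f}.
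  \]
  Since $\gamma$ is an odd continuous function of $\omega$, we can make it real, and then replacing $\omega$ by $-\omega$ reverses its sign.
  By the intermediate value theorem, $s + \gamma\sqrt{s(1-s)} = t$ has a solution in $[0,t]$ if $\gamma \ge 0$, and one in $[t,1]$ if $\gamma \le 0$.
\end{proof}

\begin{lemma}
  \label{lem:finite}
  Let $a$ be a finite list in $\C$ or in $\Delta$.
  \begin{enumerate}
  \item\label{item:split} If $z \in \conv a$, then $a \yields z \oplus a'$, where $a'$ is a list in $\conv a$ and $z \oplus a'$ has the same length and sum as $a$.
  \item\label{item:constant} $a \yields b$, where $b$ is the constant list with the same length and sum as $a$.
  \item\label{item:closed} Among lists with the same length as $a$, those $b$ with $b \yields a$ form a closed set.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For \ref{item:split}, induct on the length $n$.
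  Write $z = (1-t)y + t a_n$ with $y \in \conv(a_1,\ldots,a_{n-1})$, split $y$ off the first $n-1$ entries, and apply Lemma~\ref{lem:rotation} to $y$ and $a_n$.
  For \ref{item:constant}, repeatedly split off the mean.

  For \ref{item:closed}, it suffices to treat complex lists.
  Let $b_k \to b$ with $b_k \yields a$, and let $T$ be a matrix with main diagonal $b$.
  Changing only that diagonal to $b_k$ gives matrices $T_k \to T$, and $U_k^* T_k U_k$ has main diagonal $a$ for some unitaries $U_k$.
  Any limit point of $(U_k)$ does the same for $T$.
\end{proof}

Infinite chains of rotations are a standard device for selfadjoint operators \cite{Kad,KW,BJ2}.
The next version applies to arbitrary operators.

\begin{lemma}
  \label{lem:chain}
  Let $c_0, y_1, y_2, \ldots$ be points of $\Delta$, let $t_n \in [0,1]$, and define
  \begin{equation}
    \label{eq:chain}
    z_n = (1-t_n) y_n + t_n c_{n-1}, \qquad c_n = (1-t_n) c_{n-1} + t_n y_n \qquad (n \ge 1).
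  \end{equation}
  \begin{enumerate}
  \item\label{item:divergent} If $\sum t_n = \infty$, then $c_0 \oplus (y_n) \yields (z_n)$.
  \item\label{item:summable} If $\sum t_n < \infty$, then $c_\infty := \lim c_n$ exists and $c_0 \oplus (y_n) \yields c_\infty \oplus (z_n)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose $T$ has diagonal entries $\Lambda c_0, \Lambda y_1, \Lambda y_2, \ldots$ in the orthonormal basis $f_0, e_1, e_2, \ldots$.
  Successively apply Lemma~\ref{lem:rotation} to $e_n, f_{n-1}$ and $t_n$, obtaining $s_n$ and vectors $e_n', f_n$ with $\ip{Te_n'}{e_n'} = \Lambda z_n$ and $\ip{Tf_n}{f_n} = \Lambda c_n$.
  Choose $s_n \ge t_n$ in case \ref{item:divergent} and $s_n \le t_n$ in case \ref{item:summable}.
  The vectors $e_1',\ldots,e_n',f_n$ form an orthonormal basis of $H_n := \spans\{f_0,e_1,\ldots,e_n\}$, and
  \begin{equation}
    \label{eq:product}
    \ip{h}{f_n} = \ip{h}{f_k} \prod_{i=k+1}^n \sqrt{1-s_i} \qquad (h \in H_k,\ n \ge k).
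  \end{equation}
  In case \ref{item:divergent} this tends to zero, so each $H_k$ lies in the closed span of the $e_n'$.

  In case \ref{item:summable}, $(c_n)$ converges because $\|c_n - c_{n-1}\| \le t_n$.
  Taking $h = f_k$ in \eqref{eq:product} shows that $(f_n)$ is Cauchy.
  Its limit $f_\infty$ is a unit vector orthogonal to every $e_n'$, with $\ip{Tf_\infty}{f_\infty} = \Lambda c_\infty$.
  For $h \in H_k$, letting $n \to \infty$ in $h = \sum_{i \le n} \ip{h}{e_i'} e_i' + \ip{h}{f_n} f_n$ shows that $f_\infty, e_1', e_2', \ldots$ is complete.
\end{proof}

\subsection{Reduction to finitely many entries}

For $F \subseteq \{1,\ldots,m\}$ with $|F| \ge 2$, let $\Delta_F := \conv\{\delta_j \mid j \in F\}$ and $\minF(z) := \min_{j \in F} z_j$.
We treat lists in $\Delta_F$ according to whether $\minF$ is summable along them.
The divergent case is a relative of the M\"uller--Tomilov theorem, and the idea of cutting one divergent series into infinitely many is taken from its proof.

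\begin{lemma}
  \label{lem:divergent}
  Let $q$ be a list in $\Delta_F$ with $\sum_n \minF(q(n)) = \infty$, and let $v^F$ consist of infinitely many copies of each $\delta_j$, $j \in F$.
  Then $u \oplus v^F \yields q$ for every finite list $u$ in $\Delta_F$.
\end{lemma}

\begin{proof}
  Moving one vertex from $v^F$ to $u$, we may assume $u$ is nonempty.
  Let $W$ be the countably infinite set of words consisting of an index of $u$ followed by finitely many letters $(n,l)$, with $n \ge 1$ and $1 \le l < |F|$.
  Partition $q$ into sequences $q^w$, $w \in W$, along each of which $\minF$ has infinite sum.

  We define points $u_w \in \Delta_F$ by recursion on the length of $w$, those of length one being the entries of $u$.
  Given $c_0 := u_w$, put $z_n := q^w(n)$ and $t_n := \minF(z_n) \le 1/2$, and let \eqref{eq:chain} determine $y_n$ and $c_n$.
  These lie in $\Delta_F$, because the coordinates of $z_n - t_n c_{n-1}$ are nonnegative.
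  Writing $y^w := (y_n)$, Lemma~\ref{lem:chain}\ref{item:divergent} gives $u_w \oplus y^w \yields q^w$.
  For each $n$, use Lemma~\ref{lem:finite}\ref{item:split} to choose points $u_{w(n,l)} \in \Delta_F$ with
  \[
    (\delta_j)_{j \in F} \yields y_n \oplus (u_{w(n,l)})_{1 \le l < |F|}.
  \]
  Taking the union over all $w$ and $n$, we obtain $u \oplus v^F \yields \bigoplus_w (u_w \oplus y^w) \yields q$.
\end{proof}

\begin{lemma}
  \label{lem:summable}
  Let $q$ be a list in the relative interior of $\Delta_F$ with $\sum_n \minF(q(n)) < \infty$.
  There is a list $q'$ in $\Delta_F$, with the same index set and with all but finitely many entries on the relative boundary, such that $q' \yields q$ and $\sum_n (q'(n) - q(n))$ converges absolutely to zero.
\end{lemma}

\begin{proof}
  We may assume $q$ is infinite.
  Fix an entry $z_0$ and put $\mu := \minF(z_0) > 0$.
  Let $z_1, z_2, \ldots$ be all but finitely many of the other entries, chosen so that $\sum_{n \ge 1} \minF(z_n) \le \mu^2/8$.
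  For $c_0$ in the compact convex set $B := \{c \in \Delta_F \mid \|c - z_0\| \le \mu/4\}$, define recursively
  \[
    t_n := \min_{j \in F} \frac{(z_n)_j}{(c_{n-1})_j},
  \]
  and let \eqref{eq:chain} determine $y_n$ and $c_n$.
  As long as $\|c_{n-1} - z_0\| \le \mu/2$, we have $t_n \le 2\minF(z_n)/\mu < 1$, the point $y_n$ lies on the relative boundary of $\Delta_F$, and
  \[
    c_n - c_{n-1} = y_n - z_n = t_n(y_n - c_{n-1})
  \]
  has norm at most $t_n$.
  The bounds on $t_n$ sum to at most $\mu/4$, so by induction this persists for all $n$, and $\|c_n - c_0\| \le \mu/4$.
  The same bounds show that $c_n \to c_\infty$ uniformly in $c_0$, so $c_\infty$ is a continuous function of $c_0$.

  The map $c_0 \mapsto z_0 + c_0 - c_\infty$ sends $B$ into itself, and Brouwer's fixed point theorem provides $c_0$ with $c_\infty = z_0$.
  Form $q'$ by replacing $z_0$ with this $c_0$ and $z_n$ with $y_n$.
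  Then $q' \yields q$ by Lemma~\ref{lem:chain}\ref{item:summable}, and the changes sum absolutely to $(c_0 - z_0) + (c_\infty - c_0) = 0$.
\end{proof}

\begin{proposition}
  \label{prop:reduction}
  For every integral list $p$ there are a finite integral list $x$ and a list $v$ of vertices of $\Delta$ such that $x \oplus v \yields p$ and $\Sigma x + \Sigma v = \Sigma p$.
\end{proposition}

\begin{proof}
  Go through the sets $F$ with $|F| \ge 2$ in order of decreasing size, and consider the list $q^F$ of entries currently in the relative interior of $\Delta_F$.
  If $\minF$ has infinite sum along $q^F$, call $F$ \emph{divergent} and do nothing.
  Otherwise, replace $q^F$ as in Lemma~\ref{lem:summable}; this does not affect the sets already considered.
  We end with a list
  \[
    p' = x' \oplus v' \oplus \bigoplus_{F \text{ divergent}} q^F,
  \]
  where $x'$ is finite and $v'$ consists of vertices.
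  We have $p' \yields p$, and $p' - p$ sums absolutely to zero, so $p'$ is integral and $\Sigma p' = \Sigma p$.

  Join $i$ to $j$ when they lie in a common divergent set.
  If $S$ is a connected component of this graph on $\{1,\ldots,m\}$, then $p'_S$ takes only the values $0$ and $1$ outside $x'$.
  Hence the coordinates of $\Sigma x'$ in $S$ add up to an integer.
  Choose a spanning tree of each component, and for each of its edges $ij$ adjoin to $x'$ a point $u_{ij}$ of the segment $[\delta_i,\delta_j]$.
  Removing leaves one at a time, we can choose these points so that the coordinate of the total sum at each removed leaf is an integer.
  The coordinate at the last vertex of each tree is then an integer too.
  So the enlarged list $x$ is integral.

  Let $v := v' \oplus \bigoplus_{F \text{ divergent}} v^F$, and assign each $u_{ij}$ to a divergent set containing $i$ and $j$.
  Lemma~\ref{lem:divergent} gives $x \oplus v \yields p'$.
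  Finally, the $j$th coordinates of $\Sigma x + \Sigma v$ and $\Sigma p'$ are both infinite if $j$ lies in a divergent set, and otherwise they are equal by construction.
\end{proof}

\subsection{Sufficient conditions}
\label{sub:sufficient}

Let $\nu$ be a finite complex list.
A list $z$ of the same length is \emph{majorized} by $\nu$ if there are probability measures $w(n)$ on the values of $\nu$, with barycenters $z_n$, such that $\sum_n w(n)$ gives each value its multiplicity in $\nu$.
This does not imply $\nu \yields z$, but the failure can be confined to a bounded number of entries.

\begin{lemma}
  \label{lem:planar}
  Suppose $z$ is majorized by $\nu$, and $\nu$ takes at most $M$ distinct values, where $M \ge 3$.
  There are a sublist $\nu'$ of $\nu$ and a list $b$ in $\conv \nu$ of length at most $5M-6$ such that $b \oplus \nu'$ has the same length and sum as $\nu$, and $b \oplus \nu' \yields z$.
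\end{lemma}

\begin{proof}
  Consider the families $(w(n))$ of probability measures which have the prescribed sum and whose list of barycenters $z'$ satisfies $z' \yields z$.
  They form a nonempty set, which is compact by Lemma~\ref{lem:finite}\ref{item:closed}.
  Choose one maximizing $\sum_n |z_n'|^2$, and let $C_n$ be the convex hull of the support of $w(n)$.

  We claim that for $n \ne k$ there is no nonzero $\zeta \in C_k - C_n$ of which $z_n' - z_k'$ is a nonnegative multiple.
  Otherwise, $\zeta$ is the barycenter of $\beta$ minus that of $\alpha$, for some probability measures $\alpha$ and $\beta$ carried by the supports of $w(n)$ and $w(k)$ respectively.
  For small $\epsilon > 0$ we can add $\epsilon(\beta - \alpha)$ to $w(n)$ and subtract it from $w(k)$.
  The new barycenters are $z_n' + \epsilon\zeta$ and $z_k' - \epsilon\zeta$.
  The old ones lie between them and have the same sum, so Lemma~\ref{lem:rotation} recovers the old pair from the new.
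  As the sum of squares has increased, this contradicts maximality.

  Consequently, the two dimensional sets $C_n$ have disjoint interiors, since otherwise some $C_k - C_n$ would be a neighborhood of zero.
  Each contains a nondegenerate triangle whose vertices are values of $\nu$.
  The angles of these triangles add up to at most $2\pi$ at each value, so there are at most $2M$ of them.

  Likewise, the one dimensional sets $C_n$ have disjoint relative interiors.
  Indeed, if two of these interiors met, then either $C_k - C_n$ would be a neighborhood of zero in $\C$, or the segments would lie on one line and $C_k - C_n$ would contain all short vectors parallel to it.
  In each such $C_n$, choose a subsegment joining two values of $\nu$ and passing through no other.
  These are the edges of a simple plane graph on at most $M$ vertices, so there are at most $3M-6$ of them.

  Let $b$ consist of the $z_n'$ counted in the last two paragraphs.
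  The remaining $w(n)$ are point masses, so their barycenters form a sublist $\nu'$ of $\nu$.
\end{proof}

We come to the converse of Proposition~\ref{prop:necessity}.

\begin{theorem}
  \label{thm:main}
  Let $N$ be a normal operator whose spectrum consists of $m \ge 2$ points $\lambda_1,\ldots,\lambda_m$, and let $J$ index the extreme points of their convex hull.
  If $p$ is a system of weights for $N$ and
  \[
    \sum_n \min_{j \in J} p_j(n) \ge 5m,
  \]
  then $\Lambda p$ is a diagonal of $N$.
\end{theorem}

\begin{proof}
  Put $L := 5m$, let $\ell := (\lambda_j)_{j \in J}$, and let $\lambda_0$ be the mean of $\ell$.
  Enlarge the simplex by a vertex $\delta_0$ with $\Lambda\delta_0 := \lambda_0$.
  Choose $0 \le w_n \le \min_{j \in J} p_j(n)$ with $\sum_n w_n = L$, and set
  \[
    \tilde p(n) := p(n) + w_n \Big( |J|\,\delta_0 - \sum_{j \in J} \delta_j \Big).
  \]
  Then $\tilde p$ is an integral list in the enlarged simplex and $\Lambda\tilde p = \Lambda p$.
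  Take $x \oplus v \yields \tilde p$ from Proposition~\ref{prop:reduction}.
  The zeroth coordinate of $\Sigma\tilde p$ is $L|J|$, so $v$ contains only finitely many copies of $\delta_0$, and we move them to $x$.

  Let $\nu$ contain each $\lambda_j$, $1 \le j \le m$, exactly $(\Sigma x)_j$ times.
  Then $\nu \oplus \ell^{(L)} \oplus \Lambda v$ is the eigenvalue list of $N$, so it suffices to prove $\nu \oplus \ell^{(L)} \yields \Lambda x$.
  Now $\Lambda x$ is majorized by $\nu \oplus \lambda_0^{(L|J|)}$.
  Lemma~\ref{lem:planar}, with $M = m+1$, gives
  \[
    b \oplus \nu' \oplus \lambda_0^{(k)} \yields \Lambda x
  \]
  for some $k \ge 0$, some sublist $\nu'$ of $\nu$, and some list $b$ in $\conv \ell$ with fewer than $L$ entries.
  By Lemma~\ref{lem:finite}\ref{item:split}, each entry of $b$ can be split off its own copy of $\ell$.
  Hence
  \[
    \nu \oplus \ell^{(L)} \yields b \oplus \nu' \oplus a,
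  \]
  where $a$ collects everything left over.
  The lists $\nu \oplus \ell^{(L)}$ and $\nu \oplus \lambda_0^{(L|J|)}$ have the same length and sum, so $a$ has length $k$ and sum $k\lambda_0$.
  Thus $a \yields \lambda_0^{(k)}$ by Lemma~\ref{lem:finite}\ref{item:constant}, which completes the proof.
\end{proof}

The theorem has content for matrices as well.
The diagonals of a normal matrix lie in the convex hull of the permutations of its eigenvalue list, but need not fill it.
They nearly do when the multiplicities are large.

\begin{corollary}
  Let $N$ be a normal $n \times n$ matrix with $m \ge 2$ distinct eigenvalues, the extreme ones having multiplicity at least $r \ge 5m$, and put $\theta := 5m/r$.
  If $d$ is a convex combination of permutations of the eigenvalue list, then $\big((1-\theta) d_k + \theta \trace(N)/n\big)_{k=1}^n$ is a diagonal of $N$.
\end{corollary}

\begin{proof}
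  We have $d = \Lambda p$ for a system of weights $p$.
  Apply Theorem~\ref{thm:main} to the weights $(1-\theta) p_j(k) + \theta r_j/n$.
\end{proof}

For three eigenvalues we can be more economical.
Write $\bar\delta := (\frac13,\frac13,\frac13)$.

\begin{theorem}
  \label{thm:three}
  Let $N$ be a normal operator whose spectrum consists of three noncollinear points, and let $p$ be a system of weights for $N$.
  Then $\Lambda p$ is a diagonal of $N$ in each of the following cases:
  \begin{enumerate}
  \item\label{item:centroids} $\bar\delta$ occurs at least three times in $p$;
  \item\label{item:eight} $\sum_n \min_j p_j(n) > 8/3$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Both cases use the following \emph{spreading} of a finite list with respect to a triangulation of $\Delta$.
  If two entries $z,z'$ lie in the relative interior of the same edge or triangle, choose $\zeta \ne 0$ parallel to it with $z - z'$ a nonnegative multiple of $\zeta$.
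  Replace them by $z + \rho\zeta$ and $z' - \rho\zeta$, with $\rho$ as large as possible while both remain in that closed cell.
  One of them moves to a cell of lower dimension, so after finitely many such steps every open edge and open triangle contains at most one entry.
  By Lemma~\ref{lem:rotation}, the new list stands in the relation $\yields$ to the old.
  Spreading preserves the sum over the list of any function which is affine on the closed cells.

  \ref{item:centroids}
  Write $p = \bar\delta^{(3)} \oplus p'$ and take $x \oplus v \yields p'$ from Proposition~\ref{prop:reduction}.
  Spread $x$ with respect to the faces of $\Delta$ and move its vertices to $v$.
  Now $x$ has at most one entry on each open edge of $\Delta$, at most one interior entry, and no others.
  Let $\nu$ contain each $\delta_j$ exactly $(\Sigma x)_j + 1$ times.
  Since $\Lambda(\nu \oplus v)$ is the eigenvalue list of $N$, it suffices to show $\nu \yields x \oplus \bar\delta^{(3)}$.

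  For an entry $y$ of $x$ on the open edge $(\delta_i,\delta_j)$, we have $(\delta_i,\delta_j) \yields (y, \delta_i + \delta_j - y)$.
  Each vertex is needed at most twice for this, and if $\delta_j$ is needed at all, then $(\Sigma x)_j \ge 1$.
  So we can split off all the edge entries of $x$.
  What remains is a list $\nu'$ consisting of vertices and at most one point on each open edge.
  If $x$ has no interior entry, then $\nu'$ has length three and sum $(1,1,1)$, and Lemma~\ref{lem:finite}\ref{item:constant} finishes the proof.

  Otherwise, let $q$ be the interior entry, so that $\nu'$ has length four and sum $q + (1,1,1)$.
  By Lemma~\ref{lem:finite}, it is enough to check that $q \in \conv\nu'$.
  Suppose $\delta_j$ does not occur in $\nu'$.
  The $j$th coordinates in $\nu'$ add up to more than $1$, so $\nu'$ contains points $f,f'$ on both open edges at $\delta_j$, and
  \[
    f_j + f_j' = q_j + 1.
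  \]
  Therefore $q_j < \min\{f_j, f_j'\}$, and $q$ is not in the corner $\conv\{f,\delta_j,f'\}$.
  Cutting these corners off $\Delta$, one for each missing vertex, leaves a polygon which contains $q$ and has all its vertices in $\nu'$.

  \ref{item:eight}
  Triangulate $\Delta$ by joining $\bar\delta$ to the three vertices.
  The function $t(z) := 3\min_j z_j$ is affine on each cell, vanishes on $\partial\Delta$, and is less than $1$ except at $\bar\delta$.
  Choose a finite sublist of $p$ on which $t$ has sum greater than $8$, and spread it.
  At most six of the new entries satisfy $0 < t < 1$, one for each of the three triangles and three interior edges.
  So at least three of them equal $\bar\delta$, and \ref{item:centroids} applies to the modified system of weights.
\end{proof}

Three copies of $\bar\delta$ cannot be replaced by two, nor $8/3$ by any number less than $1$, as the following variation on Arveson's example shows.

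\begin{example}
  \label{ex:sharp}
  Let $X$ be the vertex set of a triangle, $N \in \mathcal{N}(X)$ and $0 < \epsilon \le 1/6$.
  Let $p$ consist of
  \[
    (1-\epsilon,\epsilon,0), \quad (0,\epsilon,1-\epsilon), \quad (\tfrac13+\epsilon, \tfrac13-2\epsilon, \tfrac13+\epsilon), \quad \bar\delta, \quad \bar\delta,
  \]
  followed by infinitely many copies of each vertex.
  The first five entries have sum $(2,1,2)$, so $p$ is a system of weights, and $\sum_n \min_j p_j(n) = 1 - 2\epsilon$.

  Suppose $\Lambda p$ were a diagonal of $N$.
  Barycentric coordinates are unique, so $p_j(n) = \ip{P_j e_n}{e_n}$.
  Then $e_n$ is an eigenvector for $n > 5$, so the span of $e_1,\ldots,e_5$ reduces $N$, and on it $P_2$ has rank one.
  But $P_3 e_1 = P_1 e_2 = 0$ gives $\ip{P_2 e_1}{P_2 e_2} = \ip{e_1}{e_2} = 0$, while neither $P_2 e_1$ nor $P_2 e_2$ is zero.
  This is a contradiction.
\end{example}

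\section{Arveson's theorem and its converse}
\label{sec:converse}

From now on $X = \{\lambda_1,\ldots,\lambda_m\}$, with $m \ge 3$, is the vertex set of a convex polygon $\Pi$, and $o := \frac1m \sum_j \lambda_j$.
For a sequence $d$ in $\Pi$, write
\[
  d_n = t_n o + (1-t_n) y_n, \qquad t_n \in [0,1], \quad y_n \in \partial\Pi,
\]
with the convention that $y_n = \lambda_1$ if $d_n = o$.
The \emph{depth} of $d$ is $\tau(d) := \sum_n t_n$.
If $h_E$ denotes the distance to the line through an edge $E$, then $t_n = \min_E h_E(d_n)/h_E(o)$.
So the depth is comparable to \eqref{eq:blaschke}, with constants depending only on $\Pi$.

Let $b(n) \in \Delta$ be the unique vector with $\Lambda b(n) = y_n$; it is supported on the endpoints of an edge containing $y_n$.
Let $j_n$ index a largest coordinate of $b(n)$, and put $x_n := \lambda_{j_n}$.

\begin{definition}
  \label{def:extended}
  Suppose $\tau(d) < \infty$.
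  An edge $[\lambda_i,\lambda_j]$ of $\Pi$ is \emph{active} if $\sum_n b_i(n) b_j(n) = \infty$.
  Let $V_d \subseteq \C$ be the real span of the vectors $\lambda_i - \lambda_j$ over all active edges.
  The \emph{renormalized sum} of $d$ is
  \[
    s(d) := \sum_n (d_n - x_n) \in \C/(V_d + K_X),
  \]
  the series being summed in $\C/V_d$.
  We say that $d$ \emph{fills} $X$ if $\sum_n b_j(n) = \infty$ for every $j$.
\end{definition}

The series converges absolutely in $\C/V_d$.
Indeed, $|d_n - y_n| = O(t_n)$, and if $y_n$ lies on the edge $[\lambda_i,\lambda_{j_n}]$, then
\begin{equation}
  \label{eq:edge}
  b(n) - \delta_{j_n} = b_i(n)(\delta_i - \delta_{j_n}), \qquad b_i(n) \le 2 b_i(n) b_{j_n}(n),
\end{equation}
so the terms $y_n - x_n$ lie in $V_d$ on active edges and are summable on the others.
If $d \in \Lim(X)$, then $\tau(d) < \infty$ and no edge is active.
In that case $s(d)$ agrees with Definition~\ref{def:arveson}, and $d$ fills $X$ exactly when every vertex is a limit of a subsequence of $d$.

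To connect this with Section~\ref{sec:weights}, let $\R_0^m$ and $\Z_0^m$ denote the real and integer vectors with coordinate sum zero.
Let $U$ be the span of $\delta_i - \delta_j$ over the active edges, and put $\Gamma := \Z_0^m + U$.
Then $\Lambda U = V_d$ and $\Lambda\Gamma = V_d + K_X$.

\begin{lemma}
  \label{lem:index}
  Suppose $\tau(d) < \infty$, and let $p$ be a list in $\Delta$ with $\Lambda p = d$.
  Then $\sum_n \|p(n) - b(n)\| < \infty$, and
  \[
    \xi(p) := \sum_n (p(n) - \delta_{j_n})
  \]
  converges absolutely in $\R_0^m/U$.
  The list $p$ is integral if and only if $\xi(p) \in \Gamma/U$.
\end{lemma}

\begin{proof}
  Suppose $y_n$ lies on the edge $E = [\lambda_i,\lambda_j]$.
  Since $h_E$ is affine on $\Pi$,
  \[
    \sum_k p_k(n) h_E(\lambda_k) = h_E(d_n) = t_n h_E(o).
  \]
  Hence $p_k(n) = O(t_n)$ for $k \ne i,j$.
  Together with $\Lambda(p(n) - b(n)) = d_n - y_n = O(t_n)$, this gives $(p_i(n) - b_i(n))(\lambda_i - \lambda_j) = O(t_n)$.
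  So $\|p(n) - b(n)\| = O(t_n)$, and the convergence of $\xi(p)$ follows from \eqref{eq:edge}.

  Consider the graph on $\{1,\ldots,m\}$ formed by the active edges.
  A vector of $\R_0^m$ lies in $U$ when its coordinates sum to zero over each component, and it lies in $\Gamma$ when these sums are all integers.
  If $S$ is not a union of components, then some active edge has $i \in S$ and $j \notin S$, so
  \[
    \sum_n \min\{b_S(n), 1 - b_S(n)\} \ge \sum_n b_i(n) b_j(n) = \infty.
  \]
  In this case \eqref{eq:kadison} holds vacuously for $p_S$.
  If $S$ is a union of components, let $\epsilon_n = 1$ for $j_n \in S$ and $\epsilon_n = 0$ otherwise.
  Then $\sum_n (p_S(n) - \epsilon_n)$ converges absolutely to the sum over $S$ of the coordinates of $\xi(p)$, and \eqref{eq:kadison} says that this is an integer.
\end{proof}

We can now extend Theorem~\ref{thm:arveson} and prove its converse.
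For sequences in the interior of $\Pi$, part \ref{item:infinite} below is the case $N \in \mathcal{N}(X)$ of the M\"uller--Tomilov theorem.

\begin{theorem}
  \label{thm:converse}
  Let $N \in \mathcal{N}(X)$ and let $d$ be a sequence in $\Pi$.
  \begin{enumerate}
  \item\label{item:infinite} If $\tau(d) = \infty$, then $d$ is a diagonal of $N$.
  \item\label{item:necessary} If $\tau(d) < \infty$ and $d$ is a diagonal of $N$, then $d$ fills $X$ and $s(d) = 0$.
  \item\label{item:stable} If $\tau(d) < \infty$, then $d$ fills $X$ and $s(d) = 0$ if and only if $d \oplus o^{(km)}$ is a diagonal of $N$ for some, equivalently every sufficiently large, integer $k \ge 0$.
  \item\label{item:discrete} If $K_X$ is discrete, there is a constant $C(X)$ with the following property: whenever $C(X) \le \tau(d) < \infty$, the sequence $d$ is a diagonal of $N$ if and only if it fills $X$ and $s(d) = 0$.
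  \item\label{item:nondiscrete} If $K_X$ is not discrete, there is no such constant, even for sequences in $\Lim(X)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Put $p(n) := (1-t_n) b(n) + \frac{t_n}{m}(1,\ldots,1)$, so that $\Lambda p = d$.

  \ref{item:infinite}
  Here $\sum_n \min_j p_j(n) = \infty$.
  So every coordinate of $\Sigma p$ is infinite, and \eqref{eq:kadison} is vacuous for every nonempty proper subset $S$.
  Theorem~\ref{thm:main} applies.

  \ref{item:necessary}
  By Proposition~\ref{prop:necessity}, $d = \Lambda q$ for a system of weights $q$.
  By Lemma~\ref{lem:index}, $q - b$ is absolutely summable, so $d$ fills $X$.
  Moreover $\xi(q) \in \Gamma/U$, and applying $\Lambda$ gives $s(d) = 0$.

  \ref{item:stable} and \ref{item:discrete}
  Suppose $\tau(d) < \infty$, $d$ fills $X$ and $s(d) = 0$.
  Let $\xi \in \R_0^m$ represent $\xi(p)$.
  Then $\Lambda\xi \in \Lambda\Gamma$, so there is a vector
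  \begin{equation}
    \label{eq:kappa}
    \kappa \in \R_0^m \quad\text{with}\quad \Lambda\kappa = 0 \quad\text{and}\quad \xi + \kappa \in \Gamma.
  \end{equation}
  We claim that $d$ is a diagonal of $N$ if
  \begin{equation}
    \label{eq:threshold}
    \tau(d) \ge m(5m + \|\kappa\|).
  \end{equation}
  Indeed, $p'(n) := p(n) + t_n\kappa/\tau(d)$ has all its coordinates at least $5m\, t_n/\tau(d)$.
  So $p'$ is a list in $\Delta$ with $\Lambda p' = d$ and $\sum_n \min_j p_j'(n) \ge 5m$.
  It is integral by Lemma~\ref{lem:index}, and every coordinate of $\Sigma p'$ is infinite because $d$ fills $X$.
  The claim now follows from Theorem~\ref{thm:main}.

  Appending $o^{(km)}$ to $d$ increases the depth by $km$ and adds $k\sum_j (\delta_j - \delta_1) \in \Z_0^m$ to $\xi$.
  It has no effect on the active edges, on $s(d)$, or on whether $d$ fills $X$.
  So the same $\kappa$ satisfies \eqref{eq:kappa}, and \eqref{eq:threshold} holds for all large $k$.
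  With \ref{item:necessary}, this proves \ref{item:stable}.

  If $K_X = \Lambda\Z_0^m$ is discrete, it has rank two.
  Then $\Z_0^m \cap \ker\Lambda$ has rank $m-3$, which is the dimension of $\R_0^m \cap \ker\Lambda$, so the former is cocompact in the latter.
  Since \eqref{eq:kappa} is unaffected by adding an element of $\Z_0^m \cap \ker\Lambda$ to $\kappa$, we can arrange $\|\kappa\| \le R$ with $R$ depending only on $X$.
  So \ref{item:discrete} holds with $C(X) := m(5m+R)$.

  \ref{item:nondiscrete}
  Fix $k \ge 1$.
  There are infinitely many $\zeta \in K_X$ with $o + \zeta \in \Pi$, so we can choose one for which $kmo + \zeta$ is not a sum of $km$ elements of $X$.
  Let $d$ consist of $o + \zeta$, then $km-1$ copies of $o$, and then infinitely many copies of each vertex.
  This sequence lies in $\Lim(X)$, fills $X$, and has $s(d) = 0$ and $\tau(d) \ge km-1$.
  If it were a diagonal of $N$, then $e_n$ would be an eigenvector for $n > km$, because $d_n$ is an extreme point of $\Pi$.
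  The span of $e_1,\ldots,e_{km}$ would reduce $N$, and the trace $kmo + \zeta$ of the restriction would be a sum of $km$ eigenvalues.
\end{proof}

\begin{remark}
  Formula \eqref{eq:loreaux} has a counterpart in the setting of Theorem~\ref{thm:converse}\ref{item:necessary}.
  For each component $S$ of the graph of active edges, choose a vertex $\lambda_S \in \{\lambda_j \mid j \in S\}$ and let $Q_S$ project onto the closed span of $\{e_n \mid j_n \in S\}$.
  By the proof of Lemma~\ref{lem:index} and the Kaftal--Loreaux theorem quoted in Section~\ref{sec:weights}, the coordinates of $\xi(q)$ in $S$ add up to $[P_S:Q_S]$, where $q_j(n) = \ip{P_j e_n}{e_n}$.
  Hence
  \[
    \sum_n (d_n - x_n) = \sum_S [P_S : Q_S]\, \lambda_S \quad\text{in}\ \C/V_d.
  \]
  When no edge is active, this is \eqref{eq:loreaux} for $N \in \mathcal{N}(X)$.
\end{remark}

In the case which Arveson singled out, the constants are absolute.

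\begin{corollary}
  \label{cor:triangle}
  Let $X$ be the vertex set of a triangle, let $N \in \mathcal{N}(X)$, and let $d$ be a sequence in the triangle with $\tau(d) < \infty$.
  The following are equivalent:
  \begin{enumerate}
  \item\label{item:conditions} $d$ fills $X$ and $s(d) = 0$;
  \item\label{item:append} $d \oplus (o,o,o)$ is a diagonal of $N$.
  \end{enumerate}
  If $\tau(d) > 8$, they are also equivalent to:
  \begin{enumerate}[resume]
  \item\label{item:diagonal} $d$ is a diagonal of $N$.
  \end{enumerate}
  The number $8$ cannot be replaced by any number less than $3$.
\end{corollary}

\begin{proof}
  Let $p(n)$ be the barycentric coordinates of $d_n$, so that $t_n = 3\min_j p_j(n)$.
  Since $\Lambda$ is injective on $\R_0^3$, Lemma~\ref{lem:index} shows that \ref{item:conditions} holds exactly when $p$ is a system of weights for $N$.
  Theorem~\ref{thm:three} then gives \ref{item:append}, and also \ref{item:diagonal} if $\tau(d) > 8$.
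  The reverse implications are contained in Theorem~\ref{thm:converse}.
  The sequence in Example~\ref{ex:sharp} satisfies \ref{item:conditions}, has depth $3 - 6\epsilon$, and is not a diagonal.
\end{proof}

\begin{remark}
  \label{rem:open}
  For triangles, all obstructions other than \ref{item:conditions} are therefore confined to sequences of depth at most $8$.
  We have not described them there.
  Any such description must include that of the $3 \times 3$ matrices $(|u_{ij}|^2)$ with $(u_{ij})$ unitary, which corresponds to three entries followed by vertices.
  We expect the best threshold in Corollary~\ref{cor:triangle} to be $3$, but have only shown that it lies between $3$ and $8$.
  We also do not know whether $5m$ in Theorem~\ref{thm:main} can be replaced by an absolute constant.
\end{remark}

\end{document}
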